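\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\perf}{\operatorname{Perf}}
\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\on}{\ \mathrm{on}\ }

\title{Riemann-Roch and d\'evissage for derived schemes\\ over a singular base}
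\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the bivariant algebraic K-group of every morphism from a quasi-smooth derived point to a quasi-smooth derived scheme in characteristic zero. It is the sum of a group of algebraic cycles, with no equivalence relation imposed, and of explicit local cohomology groups of differential forms. The projection to cycles satisfies an integral Riemann-Roch theorem. We deduce that bivariant K-theory over a scheme satisfies d\'evissage only when the scheme is smooth, which answers a question of Lowrey and Sch\"urg.
\end{abstract}

\section{Introduction}

In this paper we determine how much of a derived structure is seen by bivariant K-theory. For a morphism $f:X\to Y$ of derived schemes, let $K(f)$ be the Grothendieck group of $f$-perfect complexes. Lowrey and Sch\"urg \cite{LS} extended the Riemann-Roch transformation $\tau$ of Fulton and MacPherson \cite{FM} to these groups. The target of $\tau$ depends only on the truncation $t_0f$. They showed that the same holds for $K(f)$ over a smooth base, and asked whether it holds in general \cite[\S4.1]{LS}.

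It fails over every singular base, and over a complete intersection we compute the failure exactly. We work over an algebraically closed field $k$ of characteristic zero. Let $X$ and $Y$ be quasi-smooth over $k$, and suppose that $t_0X=\spec k$. For example, $Y$ may be any local complete intersection. A morphism $f:X\to Y$ with image $y$ induces a map of dual obstruction spaces
\[
 \phi:\ D=H_1(\mL_Y\otimes k(y))\longrightarrow E=H_1(\mL_X\otimes k),
\]
and $f$ is quasi-smooth exactly when $\phi$ is injective. In that case we regard $D$ as a subspace of $E$ and put $c=\dim D$. Let $Z(f)$ be the free abelian group on the irreducible cones of codimension $c$ in $E$ that meet $D$ only at the origin. Let $\mP$ be the projective space of lines in $E$, and let $\Phi$ be the family of closed subsets of $\mP$ disjoint from $\mP(D)$.

\begin{theorem}\label{main}
If $\phi$ is not injective, then $K(f)=0$. If $\phi$ is injective, then
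\[
 K(f)\ \cong\ Z(f)\ \oplus\ \bigoplus_{w\geq 1}H^c_\Phi\bigl(\mP,\Omega^{c-1-2w}_{\mP/\mQ}(-w)\bigr).
\]
The second summand vanishes if $c\leq 2$ or $D=E$. Otherwise it is an infinite dimensional $k$-vector space.
\end{theorem}

\noindent When $D$ is a hyperplane in $E$, the formula becomes
\[
 K(f)\cong\bigoplus_{p\in\mA^c(k)}\Bigl(\mZ\oplus\bigoplus_{w\geq1}H^c_{\{p\}}\bigl(\mA^c,\Omega^{c-1-2w}_{\mA^c/\mQ}\bigr)\Bigr),
\]
although $t_0f$ is just the inclusion of a reduced point.

We call the projection $cc:K(f)\to Z(f)$ the characteristic cycle. For morphisms between quasi-smooth points it satisfies a Riemann-Roch theorem, which holds integrally and at the level of cycles.

\begin{theorem}\label{rr}
The map $cc$ carries pushforward to intersection with a linear subspace, pullback to direct image under a linear map, and the bivariant product to addition of cones.
\end{theorem}

\noindent The transformation $\tau$ retains only the degree of this cycle (Corollary \ref{tau}). By base change, $cc$ also gives information at singularities that are not complete intersections. This settles the question of d\'evissage.

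\begin{theorem}\label{regular}
For a scheme $Y$ of finite type over $k$, the following are equivalent.
\begin{enumerate}
\item $Y$ is smooth.
\item $K(t_0f)\to K(f)$ is bijective for every quasi-smooth closed embedding $f:X\to Y$.
\item The cokernel of this map has finite rank for every such $f$.
\end{enumerate}
\end{theorem}

Groups of infinite rank already occur for classical schemes. The example below also disproves the expectation, stated at the end of \cite[\S5.2]{LS}, that all relatively perfect complexes can be deformed to the normal cone.

\begin{proposition}\label{node}
Let $Y=\spec k[x,y]/(xy)$ and let $f:X\to Y$ be the Cartier divisor $x^3+y^3=0$. The sheaves $F_\mu=\sO_Y/(x+\mu y^2)$, $\mu\in k^\times$, are linearly independent in $K(f)$. No nonzero multiple of $F_\mu$ extends to a perfect complex on the deformation space $M^\circ_XY$ supported on $X\times\mP^1$.
\end{proposition}

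The proof of Theorem \ref{main} uses Koszul duality twice. The first use turns $f$-perfect complexes into twisted $2$-periodic complexes on $\mP$ with supports in $\Phi$. The second presents these as a singularity category of a derived hypersurface $W$ with $t_0W=\mP$. The cycles come from the G-theory of $W$, and the differential forms come from its negative K-theory.

The closed formula is limited to the setting of Theorem \ref{main}. We do not obtain one when $t_0X$ is non-reduced or has positive dimension. When $Y$ is not quasi-smooth we obtain only the lower bound behind Theorem \ref{regular}. Earlier work, and the origin of the methods, is discussed in \S\ref{comparison}.

\subsection{Notation}

We model affine derived schemes by connective commutative dg algebras. Tensor products of complexes are derived. A cone is a nonempty closed subset of a vector space that is stable under scalars.

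Every morphism $f:X\to Y$ whose K-group we take is a closed embedding, meaning that $t_0f$ is one. For such a morphism, $\perf(f)$ is the category of complexes $F$ on $X$ with $f_*F$ perfect \cite[\S3]{LS}, and $K(f)=K_0(\perf(f))$. K-theory spectra are nonconnective.

\section{Quasi-smooth points}\label{points}

For a finite dimensional vector space $E$, let $\Lambda_E$ be the exterior algebra on $E$, with $E$ in homological degree $1$ and with zero differential. Put $P_E=\spec\Lambda_E$. The algebra $\Lambda_E$ is free, so homotopy classes of morphisms $P_E\to P_D$ correspond to linear maps $D\to E$.

Near a closed point $y$, a quasi-smooth derived scheme $Y$ is the derived zero locus of $c$ functions on a smooth scheme $M$. Taking $\dim M$ minimal, we may assume that these functions vanish to order at least two at $y$. Then
\[
 Y\times_M\{y\}\simeq P_D,\qquad D=H_1(\mL_Y\otimes k(y)),\qquad \dim D=c.
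\]
In particular, the quasi-smooth derived schemes with truncation $\spec k$ are the $P_E$.

\subsection{Koszul duality}

Let $S_E=\Sym(E^\vee)$, with $E^\vee$ in cohomological degree $2$. This is both the ring of functions on $E$ and the Yoneda algebra $\Ext^*_{\Lambda_E}(k,k)$.

Let $\coh(P_E)$ be the category of dg $\Lambda_E$-modules with finite dimensional homology. Every object has a finite dimensional model $F$, obtained by truncating a resolution. For dual bases $e_i$ of $E$ and $\chi_i$ of $E^\vee$ we have
\begin{equation}\label{model}
 N(F):=\operatorname{RHom}_{\Lambda_E}(F,k)=\Bigl(S_E\otimes_kF^\vee,\ d+\sum\chi_i\otimes e_i\Bigr).
\end{equation}
The radical filtration of $F$ shows that this is a semifree $S_E$-module. The functor $N$ takes the generator $k$ to $S_E$ and is fully faithful on it. It is therefore an equivalence
\[
 N:\coh(P_E)^{op}\simeq\perf(S_E),
\]
the dg form of the correspondence of \cite{BGG}.

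Write $H(F)=\Ext^*_{\Lambda_E}(F,k)$. It is a finitely generated graded $S_E$-module, and it is the sum of the submodules $H^{ev}(F)$ and $H^{odd}(F)$. If $F\neq0$, its support is a cone $\supp F\subset E$.

\begin{lemma}\label{functorial}
Let $\gamma:E'\to E$ be linear and let $g:P_E\to P_{E'}$ be the associated morphism.
\begin{enumerate}
\item For $F\in\coh(P_E)$ we have $N(g_*F)=S_{E'}\otimes_{S_E}N(F)$ and $\supp g_*F=\gamma^{-1}(\supp F)$.
\item If $G\in\coh(P_{E'})$ and $g^*G\in\coh(P_E)$, then $H(g^*G)$ is $H(G)$ with $S_E$ acting through $S_E\to S_{E'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula in (1) is read off from (\ref{model}). For the supports, write $\gamma$ as a surjection followed by inclusions of hyperplanes. A surjection gives a faithfully flat map of polynomial rings. For a hyperplane $\chi=0$, the module $H(g_*F)$ is an extension of the kernel of $\chi$ on $H(F)$ by its cokernel, up to shifts, and Nakayama's lemma applies. Statement (2) is the adjunction between $g^*$ and $g_*$.
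\end{proof}

For example, let $L\subset E$ be a subspace. Then $\Lambda_{E/L}=\Lambda_E\otimes_{\Lambda_L}k$, and hence
\begin{equation}\label{linear}
 H(\Lambda_{E/L})=S_L.
\end{equation}

\section{Relative perfection}

We first replace the base by a derived point. Let $Y=\spec R$ be either quasi-smooth over $k$ or a scheme of finite type over $k$. Let $y$ be a closed point, with ideal $\mathfrak m\subset H_0(R)$. After shrinking $Y$, choose generators $x_1,\dots,x_m$ of $\mathfrak m$ that form a basis of $\mathfrak m/\mathfrak m^2$. Let
\[
 B=R[\xi_1,\dots,\xi_m],\qquad d\xi_j=x_j,
\]
be the Koszul algebra, and let $i:Y_y=\spec B\to Y$ be the embedding.

Any $f:X\to Y$ with $t_0X=\spec k$ and image $y$ factors as $f=i\circ f'$, because the $x_j$ vanish in $H_0(\sO_X)$.

\begin{lemma}\label{reduce}
$\perf(f)=\perf(f')$.
\end{lemma}

\begin{proof}
We must show that a $B$-module $G$ is perfect over $B$ if and only if it is perfect over $R$. One direction holds because $B$ is perfect over $R$.

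For the other, consider the $B$-module $M=B\otimes_Rk=\Lambda(\xi_1,\dots,\xi_m)$. The element $\xi_1\cdots\xi_m$ spans a submodule $k[m]$. We claim that this submodule is a direct summand in the derived category. The Koszul complex on minimal generators of $\mathfrak m$ embeds, degreewise split, in the minimal resolution of $k$ over the local ring of $H_0(R)$ at $y$ \cite[Chapter IV, Appendix I]{Serre}. So $\xi_1\cdots\xi_m$ has nonzero image under
\[
 H_m(M)\to H_m(M\otimes_Bk)=\Tor^R_m(k,k)\to\Tor_m^{H_0(R)}(k,k).
\]
Choose a linear form on $H_m(M\otimes_Bk)$ that is nonzero on this element. By adjunction it defines a $B$-linear map $M\to k[m]$ whose restriction to $k[m]$ is an equivalence. This proves the claim.

Now let $G$ be perfect over $R$. Its homology is finite dimensional, and $(G\otimes_Bk)[m]$ is a summand of $G\otimes_BM=G\otimes_Rk$. Thus $G\otimes_Bk$ has finite dimensional homology, and the minimal semifree resolution of $G$ over $B$ is finite.
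\end{proof}

If $Y$ is quasi-smooth, then $Y_y=P_D$, and for $X=P_E$ the morphism $f'$ corresponds to $\phi$. It therefore suffices to prove Theorem \ref{main} for $Y=P_D$.

\begin{definition}
Let $D\subset E$ be a subspace. A cone $C\subset E$ is admissible if $C\cap D=\{0\}$.
\end{definition}

By the graded Nakayama lemma, $C$ is admissible exactly when $C\to E/D$ is finite. In particular, an admissible cone has dimension at most $r=\dim E/D$.

\begin{proposition}\label{perfect}
Let $f:P_E\to P_D$ correspond to $\phi:D\to E$. If $\phi$ is not injective, then $\perf(f)=0$. If $\phi$ is injective, the nonzero objects of $\perf(f)$ are the $F\in\coh(P_E)$ with admissible support.
\end{proposition}

\begin{proof}
An $f$-perfect complex has finite dimensional homology. For $F\in\coh(P_E)$, the complex $f_*F$ is perfect exactly when $H(f_*F)$ is finite dimensional. By Lemma \ref{functorial} this means $\phi^{-1}(\supp F)\subset\{0\}$. If $F\neq0$, the left side contains $\ker\phi$.
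\end{proof}

\section{Bivariant K-theory and bivariant cycles}

From now on, $D\subset E$ is a subspace and $f:P_E\to P_D$ is the associated morphism. We write $c=\dim D$, $n=\dim E$ and $r=n-c$. The group $Z(f)$ is free on the irreducible admissible cones of dimension $r$. The degree of such a cone is the degree of its projection to $E/D$.

\subsection{The operations}

Let $D\subset E'\subset E$, so that $f$ factors as $P_E\xrightarrow{g}P_{E'}\xrightarrow{h}P_D$.

The \emph{pushforward} $K(f)\to K(h)$ is induced by $g_*$. Its counterpart $Z(f)\to Z(h)$ is $[C]\mapsto[C]\cdot[E']$. The intersection is proper, because $C\cap E'$ is finite over $E'/D$.

The \emph{product} $K(g)\otimes K(h)\to K(f)$ sends $(F,G)$ to $F\otimes_{\Lambda_{E'}}G$. Its counterpart sends $([C],[C'])$ to $a_*[C\times C']$, where $a:E\oplus E'\to E$ is addition. To see that this lies in $Z(f)$, let $v\in C$ and $v'\in C'$ satisfy $v+v'\in D$. Then $v\in E'$, so $v=0$, and then $v'=0$. Hence $C\times C'$ is finite over $E/D$.

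Finally, let $P_{D_1}\to P_D$ be any morphism. The base change of $f$ is $f_1:P_{E_1}\to P_{D_1}$, where $E_1=E\oplus_DD_1$. The \emph{pullback} $K(f)\to K(f_1)$ is extension of scalars. Its counterpart $Z(f)\to Z(f_1)$ is direct image under $E\to E_1$. This map is finite on admissible cones, since $E/D=E_1/D_1$.

\subsection{$cc$: the morphism between the two theories}

\begin{definition}
The characteristic cycle of $F\in\perf(f)$ is
\[
 cc(F)=\sum_{C}\bigl(\ell_C(H^{ev}(F))-\ell_C(H^{odd}(F))\bigr)\,[C]\ \in Z(f).
\]
Here $C$ runs over the irreducible admissible cones of dimension $r$, and $\ell_C$ is the length at the generic point of $C$.
\end{definition}

The lengths are finite because $\dim\supp F\leq r$. A distinguished triangle gives a six-term exact sequence in $H^{ev}$ and $H^{odd}$. So we obtain a homomorphism $cc:K(f)\to Z(f)$.

\begin{proof}[Proof of Theorem \ref{rr}]
The top dimensional cycle of a module commutes with direct image along a map that is finite on its support. Compatibility with pullback therefore follows from Lemma \ref{functorial}(2).

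The module $F\otimes_{\Lambda_{E'}}G$ is obtained from the $\Lambda_{E\oplus E'}$-module $F\otimes_kG$ by extension of scalars along $a$. Moreover $H(F\otimes_kG)=H(F)\otimes_kH(G)$. The same lemma gives
\[
 cc(F\otimes_{\Lambda_{E'}}G)=a_*\bigl(cc(F)\times cc(G)\bigr).
\]

For pushforward we may assume by induction that $E'$ is a hyperplane $\chi=0$. An admissible cone of dimension $r$ surjects onto $E/D$, so $\chi$ does not vanish identically on it. Let $C'\subset E'$ be an irreducible admissible cone of dimension $r-1$. For a finitely generated graded module $H$ with admissible support put
\[
 e(H)=\ell_{C'}(\operatorname{coker}\chi|_H)-\ell_{C'}(\ker\chi|_H).
\]
By Lemma \ref{functorial}(1), the coefficient of $[C']$ in $cc(g_*F)$ is $e(H^{ev}(F))-e(H^{odd}(F))$. At the generic point of $C'$, the module $H$ has dimension at most one. So \cite[Lemmas A.2.1 and A.2.7]{Fulton} give
\[
 e(H)=\sum_{C\supset C'}\ell_C(H)\operatorname{ord}_{C'}(\chi|_C),
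\]
where $C$ runs over the irreducible admissible cones of dimension $r$. It follows that $cc(g_*F)=cc(F)\cdot[E']$.
\end{proof}

\section{The kernel of $cc$ and a derived hypersurface}

We now prove Theorem \ref{main}. If $r=0$, then $K(f)=K_0(\Lambda_E)=\mZ=Z(f)$, and $\Phi$ contains only the empty set. So we assume $r\geq1$.

Write $S=S_E$. For closed $Z\subset\mP$ let $\widehat Z\subset E$ be the cone over $Z$. By Proposition \ref{perfect},
\begin{equation}\label{colimit}
 K(f)=\varinjlim_{Z\in\Phi}K_0(\perf_{\widehat Z}(S)),
\end{equation}
where the subscript is a condition on the support of cohomology.

\subsection{Two localization sequences}

Consider the following sheaves of dg algebras on $\mP$, all with zero differential:
\[
 \sA=\bigoplus_{j\in\mZ}\sO(j)[-2j],\qquad
 \sA^+=\bigoplus_{j\geq0}\sO(j)[-2j],\qquad
 \sO_W=\sO\oplus\sO(-1)[1].
\]
The last one defines the derived zero locus $W$ of the zero section of $\sO(1)$.

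If $\sB$ is any of the three, let $D_Z(\sB)$ be the derived category of quasi-coherent $\sB$-modules that are acyclic off $Z$. It is compactly generated by the objects $\sB\otimes G$ with $G\in\perf_Z(\mP)$. Let $\perf_Z(\sB)$ be its category of compact objects. Let $\coh_Z(W)\subset D_Z(\sO_W)$ consist of the objects with bounded coherent homology.

We call a sequence of categories exact if it is a Verdier sequence up to direct summands. We use the theorem of Thomason and Neeman \cite{TT,Neeman}: if the kernel of a localization of a compactly generated category is generated by compact objects, then the compact objects form an exact sequence. An exact sequence induces a long exact sequence of K-groups \cite{BGT}.

\begin{lemma}\label{sequences}
There are exact sequences
\begin{gather*}
 \perf_{\{0\}}(S)\to\perf_{\widehat Z}(S)\to\perf_Z(\sA),\\
 \perf_Z(\sO_W)\to\coh_Z(W)\to\perf_Z(\sA).
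\end{gather*}
For a subvariety $V\subset Z$, the $S$-module $k[\widehat V]$ and the sheaf $\sO_V$ have the same image $\sA\otimes\sO_V$.
\end{lemma}

\begin{proof}
For a nonzero linear form $\chi$, the sections of $\sA$ over $\{\chi\neq0\}$ form the algebra $S[\chi^{-1}]$. By the \v Cech complex, $R\Gamma(\mP,-)[\chi^{-1}]=R\Gamma(\{\chi\neq0\},-)$ on $\sA$-modules. So the right adjoint $R\Gamma$ of $\sA\otimes_S-$ is fully faithful. Thus $\sA\otimes_S-$ is a localization, with kernel $D_{\{0\}}(S)$. The preimage of $D_Z(\sA)$ is $D_{\widehat Z}(S)$. Both $D_{\{0\}}(S)$ and $D_{\widehat Z}(S)$ are generated by Koszul complexes. This gives the first sequence.

The sheaf of derived endomorphisms of the $\sO_W$-module $\sO_\mP$ is $\sA^+$. Consider the functor $\mathcal RHom_{\sO_W}(\sO_\mP,-)$ with values in $\sA^+$-modules. It takes $G\in\perf_Z(\mP)$, viewed as an $\sO_W$-module, to $\sA^+\otimes G$, and it is fully faithful on these objects. They generate $\coh_Z(W)$, since $\mP$ is regular. We obtain an equivalence $\coh_Z(W)\simeq\perf_Z(\sA^+)$. It takes $\sO_W\otimes G$ to $G(-1)[1]$, with $\sA^+$ acting through $\sO_\mP$.

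Locally, $\sA$ is obtained from $\sA^+$ by inverting the generator $u$ of degree $2$, and $\sO_\mP$ is the cone of $u$. So $D_Z(\sA^+)\to D_Z(\sA)$ is a localization that kills the compact objects $G(-1)[1]$. On any object right orthogonal to all of them, $u$ acts invertibly. Hence they generate the kernel. This gives the second sequence. The last assertion is clear from the two functors.
\end{proof}

Put
\[
 G_0(\Phi)=\varinjlim_{Z\in\Phi}G_0(Z),\qquad
 \overline G=G_0(\Phi)\big/(1-[\sO(-1)])\,G_0(\Phi).
\]

\begin{lemma}\label{moving}
The group $\overline G$ is generated by the classes $[\sO_V]$ of the subvarieties $V\in\Phi$ of dimension $r-1$.
\end{lemma}

\begin{proof}
The classes of all subvarieties $V\in\Phi$ generate. Suppose that $C=\widehat V$ has dimension less than $r$. Then there is a vector $v\notin C+D$. Consider the map
\[
 C\times\mA^1\to E,\qquad (x,t)\mapsto x+tv.
\]
Only the origin is sent into $D$. So $M=k[C][t]$ is a finitely generated graded $S$-module with admissible support. The exact sequence
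\[
 0\to M(-1)\xrightarrow{t}M\to k[C]\to0
\]
shows that $[\sO_V]=0$ in $\overline G$.
\end{proof}

\begin{proposition}\label{split}
The map $cc$ is split surjective, and its kernel is isomorphic to $\varinjlim_{Z\in\Phi}K_{-1}(W\on Z)$.
\end{proposition}

\begin{proof}
Koszul duality identifies $\perf_{\{0\}}(S)$ with $\perf(\Lambda_E)^{op}$. In degrees $\leq0$, the K-groups of a connective algebra are those of its $H_0$ \cite[Theorem 9.53]{BGT}. So this category has $K_{-1}=0$, and its $K_0$ is generated by the $S$-module $k$. The class of $k$ vanishes in (\ref{colimit}): if $L\not\subset D$ is a line, then $k$ is the cone of a map $S_L[-2]\to S_L$. The first sequence of Lemma \ref{sequences} now gives
\[
 K(f)\cong\varinjlim_{Z\in\Phi}K_0(\perf_Z(\sA)).
\]

The category $\coh_Z(W)$ has a bounded t-structure, whose heart consists of the coherent sheaves on $\mP$ supported on $Z$. So its $K_0$ is $G_0(Z)$, and its $K_{-1}$ vanishes \cite[Theorem 1.1]{AGH}. The second sequence gives an exact sequence
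\[
 K_0(W\on Z)\to G_0(Z)\to K_0(\perf_Z(\sA))\to K_{-1}(W\on Z)\to0.
\]
A perfect complex $Q$ on $W$ sits in a triangle $Q|_\mP(-1)[1]\to Q\to Q|_\mP$. So the first arrow sends $[Q]$ to $(1-[\sO(-1)])[Q|_\mP]$. Every $G\in\perf_Z(\mP)$ occurs as $Q|_\mP$, with $Q=\sO_W\otimes G$. In the limit we obtain
\[
 0\to\overline G\to K(f)\to\varinjlim_{Z\in\Phi}K_{-1}(W\on Z)\to0.
\]

By Lemma \ref{moving}, the map $Z(f)\to\overline G$, $[\widehat V]\mapsto[\sO_V]$, is surjective. By the last assertion of Lemma \ref{sequences}, the composite
\[
 Z(f)\to\overline G\to K(f)\xrightarrow{cc}Z(f)
\]
is the identity. Hence $Z(f)\cong\overline G$, and $cc$ splits the sequence.
\end{proof}

\subsection{The negative K-theory of $W$}

For open $U\subset\mP$, let $\sK(U)$ be the fiber of $K(W|_U)\to K(U)$. This is a Zariski sheaf of spectra; see \cite{TT}, and \cite{Khan} for derived schemes. Let $\sK_q$ denote its homotopy sheaves.

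\begin{lemma}\label{sheaves}
$\sK_q\cong\bigoplus_{w\geq1}\Omega^{q-2w}_{\mP/\mQ}(-w)$.
\end{lemma}

\begin{proof}
Let $U=\spec A$ be an affine open set on which $\sO(-1)$ has a generator $\epsilon$. Then $W|_U=\spec A[\epsilon]$, with $\epsilon$ in homological degree $1$. Goodwillie's theorem \cite{Goodwillie} identifies $\pi_q\sK(U)$, naturally, with the relative cyclic homology group $HC_{q-1}(A[\epsilon],(\epsilon))$ taken over $\mQ$. No tensoring with $\mQ$ is needed, as the relative K-groups of a nilpotent extension of $\mQ$-algebras are already rational \cite[Chapter 7]{DGM}.

The ring $A$ is a filtered colimit of smooth $\mQ$-algebras, and $A[\epsilon]$ is a free graded-commutative $A$-algebra. By the Hochschild-Kostant-Rosenberg theorem \cite[\S5.4]{Loday}, its mixed complex is $(\Omega^*_{A[\epsilon]/\mQ},0,d)$.

Give $\epsilon$ and $d\epsilon$ weight $1$. The relative part of this complex is the part of positive weight. In weight $w\geq1$ it is
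\[
 \Omega^*_{A/\mQ}\cdot\epsilon(d\epsilon)^{w-1}\ \oplus\ \Omega^*_{A/\mQ}\cdot(d\epsilon)^w.
\]
Let $\iota$ be contraction with the vector field $\epsilon\,\partial/\partial\epsilon$. Then $d\iota+\iota d=w$. So this part is $d$-acyclic, and its cyclic homology is $\operatorname{coker}d\cong\ker\iota$. The kernel of $\iota$ is the first summand.

The element $\epsilon(d\epsilon)^{w-1}$ has degree $2w-1$. Since $\epsilon^2=0$, replacing $\epsilon$ by $g\epsilon$ multiplies it by $g^w$. The relative $HC_{q-1}$ in weight $w$ therefore glues to $\Omega^{q-2w}_{\mP/\mQ}\otimes\sO(-w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{reduce} and Proposition \ref{perfect} give the first assertion and reduce the rest to the case $Y=P_D$.

The projection $W\to\mP$ gives a splitting
\[
 K(W\on Z)\simeq K(\mP\on Z)\oplus R\Gamma_Z(\mP,\sK),
\]
and $K_{-1}(\mP\on Z)=0$ because $\mP$ is regular. By Proposition \ref{split}, the kernel of $cc$ is $\pi_{-1}R\Gamma_\Phi(\mP,\sK)$. Since $\mP$ has dimension $n-1$, there is a convergent descent spectral sequence
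\[
 E_2^{p,q}=H^p_\Phi(\mP,\sK_q)\Longrightarrow\pi_{q-p}R\Gamma_\Phi(\mP,\sK),\qquad 0\leq p\leq n-1.
\]

Only the terms with $q-p\in\{0,-1,-2\}$ can affect $\pi_{-1}$. They have $q\leq n-1$. So every summand $\Omega^i_{\mP/\mQ}(-w)$ of $\sK_q$ satisfies $i+w<n$. By Lemma \ref{vanishing}, these terms vanish unless $p=c$. In particular no differential connects two of them, and
\[
 \ker(cc)\cong H^c_\Phi(\mP,\sK_{c-1})=\bigoplus_{w\geq1}H^c_\Phi\bigl(\mP,\Omega^{c-1-2w}_{\mP/\mQ}(-w)\bigr).
\]
This is zero for $c\leq2$. For $c\geq3$ it is infinite dimensional by Lemma \ref{nonvanishing}.
\end{proof}

\section{Applications}

\subsection{The transformation $\tau$}

\begin{corollary}\label{tau}
Let $f$ be as in Theorem \ref{main}, with $\phi$ injective. The image of $\alpha\in K(f)$ in $K_0(Y\on y)$ is $\deg cc(\alpha)\cdot[\sO_{Y_y}]$. In particular, $\tau(\alpha)$ depends only on $\deg cc(\alpha)$.
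\end{corollary}

\begin{proof}
Write $f=i\circ f'$ as in Lemma \ref{reduce}. Theorem \ref{rr}, for pushforward with $E'=D$, shows that $f'_*\alpha=\deg cc(\alpha)\cdot[\Lambda_D]$ in $K_0(\Lambda_D)=\mZ$. Now apply $i_*$. For a closed embedding, $\tau(\alpha)$ is by definition the local Chern character of $f_*\alpha$ \cite[\S6]{LS}.
\end{proof}

\subsection{D\'evissage}

\begin{proof}[Proof of Theorem \ref{regular}]
If $Y$ is smooth, $\perf(f)$ consists of all complexes with bounded coherent homology. So both groups equal $G_0(t_0X)$, as in \cite[\S4.1]{LS}. Thus (1) implies (2), and clearly (2) implies (3).

Suppose that $y\in Y$ is a singular closed point. Let $B$ be the Koszul algebra of Lemma \ref{reduce}. The sequence $x_1,\dots,x_m$ is not regular at $y$, so there is a $1$-cycle $z$ with nonzero class in $H_1(B)$.

Let $X=\spec B[e]$, with $e$ in degree $1$ and $de=0$. This is the derived zero locus of $(x_1,\dots,x_m,0)$ near $y$. So $f:X\to Y$ is a quasi-smooth closed embedding, with $t_0X=\spec k(y)$. The residue field has infinite projective dimension, so $K(t_0f)=0$. We show that $K(f)$ has infinite rank.

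For $\lambda\in k$, let $F_\lambda$ be $B$ with $e$ acting as $\lambda z$. This module is $f'$-perfect, and $K(f)=K(f')$ by Lemma \ref{reduce}. The inclusion $k\oplus H_1(B)[1]\to\tau_{\leq1}B$ is an equivalence of algebras. So there is a morphism $B\to\Lambda(\epsilon)$ in the homotopy category that sends $[z]$ to $\epsilon$.

Pull $f'$ back along this morphism. The result is $P_E\to P_D$ with $D=k\epsilon$ and $E=k\epsilon\oplus ke$. The module $F_\lambda$ pulls back to $\Lambda_{E/L_\lambda}$, where $L_\lambda=k(e-\lambda\epsilon)$. By (\ref{linear}), its characteristic cycle is $[L_\lambda]$. These lines are distinct, so the classes $[F_\lambda]$ are linearly independent.
\end{proof}

\subsection{Classical schemes and deformation to the normal cone}

\begin{proof}[Proof of Proposition \ref{node}]
Put $R=k[x,y]/(xy)$, $t=x^3+y^3$ and $A=R/(t)$. In $k[x,y]$ we have
\begin{equation}\label{identity}
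 t=(x+\mu y^2)(x^2+\mu^{-1}y)-(\mu^{-1}+\mu xy)\,xy.
\end{equation}
So $F_\mu$ is an $A$-module. It is perfect over $R$, because $x+\mu y^2$ is a nonzerodivisor.

For a perfect complex $F$ on $Y$ supported at the origin, set
\[
 \theta(F)=\chi(F\otimes_RR/(x))-\chi(F\otimes_RR/(y)).
\]
Then $\theta(F_\mu)=2-1=1$ and $\theta(A)=3-3=0$.

\emph{Linear independence.} Let $Q=k[[x,y]]$, so that $A=Q/(xy,t)$. The support variety $V(M)\subset k^2$ of a finite $A$-module $M$ consists of the origin and of the $(a,b)$ for which $M$ has infinite projective dimension over $Q/(axy+bt)$. We use three known facts.
\begin{enumerate}
\item $V(M)$ is a cone \cite[Theorem 2.5]{AB}.
\item If $V(M)\cap V(M')=\{0\}$, there are no nonzero maps from $M$ to $M'$ in the stable module category \cite[Theorems 4.7 and 5.6]{AB}.
\item If $M$ is indecomposable, the projectivization of $V(M)$ is connected \cite{Bergh}.
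\end{enumerate}
The quotient $\perf(f)/\perf(A)$ is the full subcategory of the stable module category on the modules with $(1,0)\notin V(M)$. For these, $V(M)$ is a finite union of lines $k(\lambda,1)$. So the quotient is a direct sum $\bigoplus_{\lambda\in k}\mathcal T_\lambda$, where $\mathcal T_\lambda$ consists of the modules with $V(M)\subset k(\lambda,1)$.

Let $\lambda\neq\mu^{-1}$. By (\ref{identity}), the regular sequence $t+\lambda xy,\ x+\mu y^2$ generates the ideal $(xy,x+\mu y^2)$ of $Q$. So $F_\mu$ has finite projective dimension over $Q/(t+\lambda xy)$. Therefore $F_\mu\in\mathcal T_{1/\mu}$.

Since $\theta(A)=0$, the map $\theta$ is defined on $\bigoplus_\lambda K_0(\mathcal T_\lambda)$. As $\theta(F_\mu)=1$, the classes $[F_\mu]$ have infinite order there. They lie in different summands, so they are linearly independent.

\emph{Deformation.} Over $\mA^1=\spec k[s]$, the deformation space is $\spec R[s,v]/(sv-t)$. Its fiber at $s=1$ is $Y$, and $X\times\mA^1$ is the locus $v=0$. Let $\widehat F$ be a perfect complex supported on that locus.

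Restrict $\widehat F$ to the component $y=0$, which is $\spec k[x,s,v]/(sv-x^3)$ and is flat over $\mA^1$. The restriction has bounded homology, finite over $k[s]$. So its fibers at $s=1$ and $s=0$ have the same Euler characteristic:
\[
 \chi(\widehat F|_{s=1}\otimes_RR/(y))=\chi\bigl(\widehat F\otimes k[x,v]/(x^3)\bigr)=3\,\chi(\widehat F\otimes k[v]).
\]
Here $k[v]$ is the coordinate ring of the line $x=y=s=0$. The component $x=0$ gives the same right-hand side. Hence $\theta(\widehat F|_{s=1})=0$, whereas $\theta(F_\mu)=1$.
\end{proof}

\subsection{Comparison with pre-existing results}\label{comparison}

\subsubsection{Bivariant K-theory}

D\'evissage over a smooth base is the statement that G-theory ignores derived structure; see \cite{LS}, and \cite{Khan} for derived stacks. For classical schemes, the bivariant theory of relatively perfect complexes is developed further in \cite{AJS}. Anderson and Payne \cite{AP} replace it by an operational theory.

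The K-theory of perfect complexes is known not to be invariant under truncation. By \cite{Goodwillie} and Zariski descent, this can affect $K_0$ of a non-affine derived scheme; see also \cite{Annala}. So the question of \cite{LS}, read literally, already has a negative answer for certain identity morphisms. That phenomenon is global and requires a derived base. The one found here is local, and it occurs over every singular classical base.

\subsubsection{Supports and singularity categories}

The cone $\supp F$ is the support variety of Avramov and Buchweitz \cite{AB}, and the singular support of Arinkin and Gaitsgory \cite{AG}. Lemma \ref{functorial} and Proposition \ref{perfect} are standard in that theory. Descent of perfection, as in Lemma \ref{reduce}, is studied in \cite{DGI}. What Theorem \ref{main} adds is the determination of the Grothendieck group: the multiplicities along the support satisfy no relations, and they are complete invariants exactly when $c\leq2$ or $D=E$.

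Passing from a complete intersection to a hypersurface in a projective bundle is an idea of Orlov \cite{Orlov}; see also \cite{BW}. The description of a singularity category by inverting an operator of degree two is taken from \cite{Preygel}. The role of $K_{-1}$ in the K-theory of singularity categories appears in \cite{PS}. Goodwillie's theorem is used with supports in the infinitesimal theory of cycles \cite{DHY}. Finally, for $c=r=1$ the group $Z(f)$ is the one in Almkvist's computation of the K-theory of endomorphisms \cite{Almkvist}.

\appendix
\section{Support material on local cohomology}

We keep the notation $c$, $n$, $r$, $S$, $\Phi$, and assume $r\geq1$. Here $S$ has its standard grading. After choosing a basis of $E$ we have
\[
 \Omega^i_{\mP/\mQ}\cong\bigoplus_{a}\Omega^a_{k/\mQ}\otimes_k\Omega^{i-a}_{\mP/k}.
\]
So it suffices to prove both lemmas for forms relative to $k$.

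\begin{lemma}\label{vanishing}
If $w\geq1$ and $i+w<n$, then $H^p_\Phi(\mP,\Omega^i_{\mP/\mQ}(-w))=0$ for $p\neq c$.
\end{lemma}

\begin{proof}
Choose $\chi_1,\dots,\chi_c\in E^\vee$ restricting to a basis of $D^\vee$. On an admissible cone, each $\chi_j$ satisfies a monic homogeneous equation $s_j\in S_{E/D}[\chi_j]$. The $s_j$ form a regular sequence, and they define an admissible cone. So the $Z\in\Phi$ for which $\widehat Z$ is a complete intersection of codimension $c$ are cofinal in $\Phi$.

Fix such a $Z$. Then $R\Gamma_{\widehat Z}(S)=M[-c]$ for a graded module $M$. There is a triangle
\[
 R\Gamma_{\{0\}}(S)\to R\Gamma_{\widehat Z}(S)\to\bigoplus_mR\Gamma_Z(\mP,\sO(m)),
\]
and its first term lives in degrees $m\leq-n$. Hence $R\Gamma_Z(\mP,\sO(m))=M_m[-c]$ for $m>-n$.

Apply this to the Koszul resolution
\[
 0\to\Omega^i_{\mP/k}(-w)\to\textstyle\bigwedge^iE^\vee\otimes\sO(-i-w)\to\dots\to E^\vee\otimes\sO(-1-w)\to\sO(-w)\to0.
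\]
We find that $H^p_Z(\mP,\Omega^i_{\mP/k}(-w))$ vanishes for $p<c$. For $p=c+j$ with $j\geq1$, it equals $\Tor^S_{i-j}(M,k)_{-w}$. But $M[-c]\otimes_Sk=R\Gamma_{\widehat Z}(k)=k$ lives in internal degree $0$. Since $w\neq0$, these groups vanish.
\end{proof}

\begin{lemma}\label{nonvanishing}
If $w\geq1$ and $i=c-1-2w\geq0$, then $H^c_\Phi(\mP,\Omega^i_{\mP/\mQ}(-w))$ is infinite dimensional.
\end{lemma}

\begin{proof}
Put $\sF=\Omega^i_{\mP/k}(-w)$. Let $L$ be a complement of $D$ in $E$, and let $Z=\mP(L)\in\Phi$. This is a linear subspace of codimension $c$. So $H^c_Z(\mP,\sF)$ is the space of sections of the sheaf $\mathcal H^c_Z(\sF)$. That sheaf contains
\[
 \mathcal Ext^c(\sO_Z,\sF)\cong\sF(c)|_Z=\Omega^i_{\mP/k}(i+w+1)|_Z,
\]
a nonzero globally generated vector bundle on $Z$.

We obtain a class in $H^c_\Phi(\mP,\sF)$ whose germ at the generic point of $Z$ is nonzero. Its germ at the generic point of any other $\mP(L')$ is zero. The classes attached to different complements are thus linearly independent, and there are infinitely many complements.
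\end{proof}

\end{document}
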